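\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hess}{\overline{\mathrm{Hess}}\,}

\title[Reflection and mean curvature flow in de Sitter space]{Reflection and Mean Curvature Flow in de Sitter space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hershkovits and Senatore proved that an immortal mean curvature flow of spacelike graphs over a large ball in de Sitter space converges, after recentering, to the flat slicing, provided it lies in $\{t\geq 0\}$ and has bounded, non negative mean curvature. We give a short proof of this theorem. Two explicit paraboloids control the height, and a single reflection then controls the gradient. The argument uses no evolution equation for the gradient function, no cutoff function, and neither of the assumptions on the mean curvature.
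\end{abstract}

\maketitle

\section{Introduction}

Interior gradient estimates are the basic tool for localizing the mean curvature flow (MCF) of graphs. They were proved in Euclidean space by Ecker and Huisken \cite{EH_interior}, and for spacelike graphs in Minkowski space by Ecker \cite{Ecker}. Building on these works, and on \cite{Bartnik,EH_lor}, Hershkovits and Senatore \cite{HS} showed that in de Sitter space more is true: a flow which is only given over a fixed ball becomes flat on regions of unbounded size. The purpose of this paper is to derive their theorem from the comparison principle and the symmetries of the ambient space.

\bigskip

Let $n\geq 2$, and let $B_R\subseteq \R^n$ be the closed ball of radius $R$ about the origin. We work in the de Sitter cylinder
\begin{equation}
\mathcal{N}_R=B_R\times \R,\qquad g=e^{2t}|dx|^2-dt^2.
\end{equation}
A \textit{graphical mean curvature flow} in $\mathcal{N}_R$ is a smooth MCF of spacelike hypersurfaces $M_s=\{(x,u(x,s))\;|\;x\in B_R\}$. No boundary condition is imposed. The model example is the flat slicing $\bar{M}_s=\{t=ns\}$.

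\begin{theorem}\label{main_thm}
Let $R\geq 10$, and let $(M_s)_{s\in[0,\infty)}$ be a graphical mean curvature flow in $\mathcal{N}_R\cap\{t\geq 0\}$, with graphical function $u$. Then $u(0,\lambda)\rightarrow\infty$ as $\lambda\rightarrow\infty$, and the functions
\begin{equation}
u^{\lambda}(x,s)=u(e^{-u(0,\lambda)}x,s+\lambda)-u(0,\lambda)
\end{equation}
converge to $ns$ in $C^{\infty}_{\mathrm{loc}}(\R^n\times\R)$.
\end{theorem}

The main theorem of \cite{HS} (Theorem 1.2 there) is the case $n=3$, with an unspecified universal $R$ and with the additional assumption that the mean curvature is bounded and non negative. Geometrically, $u^\lambda(\cdot,s)$ is the graphical function of $O_{u(0,\lambda)}(M_{\lambda+s})$, where $O_a(x,t)=(e^ax,t-a)$ is an isometry of $g$. Thus Theorem \ref{main_thm} says that these recentered flows converge smoothly to $\bar{M}_s$, which is the form of the result given in \cite[Theorem 1.3]{HS}.

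\bigskip

The proof consists of showing that
\begin{equation}\label{two_bounds}
|u-ns|\qquad\textrm{and}\qquad |Du|\qquad\textrm{are bounded on } B_1\times[0,\infty),
\end{equation}
where $D$ is the Euclidean derivative in $x$. Since passing to $u^\lambda$ stretches the $x$ variable by a factor comparable to $e^{n\lambda}$, the theorem follows from \eqref{two_bounds} and standard interior regularity. The height bound comes from a pair of explicit barriers (Proposition \ref{barrier_prop}). The gradient bound comes from comparing the flow with its own mirror image (Theorem \ref{grad_est}).

The proof in \cite{HS}, which is the only earlier one we know of, starts from the evolution equation of the gradient function $v=-g(\p_t,\nu)$, where $\nu$ is the future unit normal. It localizes this equation twice, first to bound $v$ and then to show that $v\rightarrow 1$. It also iterates the solution of an auxiliary Dirichlet problem to push the flow upwards, and it finally recovers height bounds by integrating conditional gradient bounds. None of these steps is needed here. The two proofs share the strategy of starting with a barrier, and the final appeal to parabolic regularity.

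\bigskip

The reflection method is due to Alexandrov \cite{Alex}. It was used to obtain gradient bounds for geometric flows by Ye \cite{Ye} and by Chow and Gulliver \cite{CG}; see \cite{BEM} for recent work in hyperbolic space. Our reflections act on future infinity as inversions in spheres, and the argument closest to ours is the moving spheres argument of A.~Li and Y.Y.~Li \cite{LL} (see also \cite[Theorem C]{Li}). It turns two sided bounds on a solution of a conformally invariant elliptic equation into a local bound on its logarithmic gradient. Theorem \ref{grad_est} adapts that idea to spacelike MCF. The point is that the upper and lower barriers have the same exponential rate, so that one mirror works for all time.

\subsection*{Relation to the cosmic no hair conjecture}
The motivation of \cite{HS} is the program of \cite{KS,CSV,CHSV}, in which MCF is used to probe expanding cosmologies with a positive cosmological constant. Theorem \ref{main_thm} can replace the main theorem of \cite{HS} in the application to spacetimes containing a de Sitter cylinder \cite[Corollary 1.4]{HS}. Our argument relies on exact symmetries, however, and we make no claim about metrics which are only close to de Sitter.

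\section{Preliminaries and notation}

Let $\Phi(\cdot,s)$ be a smooth family of defining functions for spacelike hypersurfaces $M_s$. Writing $\vec{H}$ for the mean curvature vector and $V$ for the normal velocity, we have along $M_s$
\[
0=\Delta_{M_s}\Phi=\tr_{M_s}\Hess\Phi+d\Phi(\vec{H}),\qquad 0=\p_s\Phi+d\Phi(V).
\]
Hence $M_s$ is a MCF precisely when
\begin{equation}\label{level_eq}
\p_s\Phi=\tr_{M_s}\Hess\Phi\qquad\textrm{on } M_s.
\end{equation}
For graphs $z=f(y,s)$ in an arbitrary coordinate system, the choice $\Phi=z-f$ turns \eqref{level_eq} into a quasilinear parabolic equation
\begin{equation}\label{general_eq}
\p_sf=h^{ij}(y,f,df)\nabla_{i}\nabla_j f+F(y,f,df).
\end{equation}
Here $\nabla$ is a fixed Riemannian connection in the $y$ variables, $h^{ij}>0$ is the inverse of the induced metric, and $h^{ij}$ and $F$ are smooth on the set of spacelike $1$-jets. We will use the comparison principle in the following standard form.

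\begin{lemma}[Comparison]\label{comparison}
Let $\Omega$ be a compact manifold with boundary, and let $f,\tilde{f}$ be smooth spacelike solutions of \eqref{general_eq} on $\Omega\times[0,\infty)$. If $f\leq\tilde{f}$ on $\Omega\times\{0\}$ and on $\p\Omega\times[0,\infty)$, then $f\leq \tilde{f}$ everywhere.
\end{lemma}
\begin{proof}
Fix $S<\infty$. For $s\leq S$, the $1$-jets of $f$ and $\tilde{f}$ form a compact set, on which $h^{ij}$ and $F$ are Lipschitz, and $\nabla^2f$ is bounded. Hence there is a $K<\infty$ such that $\p_s(f-\tilde{f})\leq K|f-\tilde{f}|$ at every point with $s\leq S$, $df=d\tilde{f}$ and $\nabla^2f\leq\nabla^2\tilde{f}$. It follows that $e^{-(K+1)s}(f-\tilde{f})$ has no positive maximum on $\Omega\times[0,S]$.
\end{proof}

\subsection*{Conformal time}
Setting $\tau=e^{-t}$, the metric becomes
\begin{equation}\label{conf_metric}
g=\tau^{-2}\left(|dx|^2-d\tau^2\right),
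\end{equation}
and $M_s$ becomes the graph $\tau=w(x,s)$ of $w=e^{-u}$. The condition $t\geq 0$ reads $w\leq 1$. The induced metric is $w^{-2}(\delta_{ij}-w_iw_j)$, so being spacelike means that $|Dw|<1$. For $\Phi=\tau-w$ and $X,Y$ tangent to $M_s$, the formula for the Hessian under a conformal change gives
\[
\Hess\Phi(X,Y)=-w_{ij}X^iY^j+w\,g(X,Y).
\]
Therefore \eqref{level_eq} takes the form
\begin{equation}\label{w_eq}
P[w]:=\p_sw+nw-w^2a^{ij}(Dw)w_{ij}=0,\qquad a^{ij}(p)=\delta_{ij}+\frac{p_ip_j}{1-|p|^2}.
\end{equation}
From now on, a \textit{solution} of \eqref{w_eq} is a smooth one with $w>0$ and $|Dw|<1$. Note that if $w$ is a solution, then so is $\mu^{-1}w(\mu x,s+\lambda)$ for all $\mu>0$ and $\lambda\in\R$.

The only result we quote is classical interior regularity. It follows from the H\"older gradient estimate for uniformly parabolic quasilinear equations with bounded gradient \cite[Chapter XII]{Lieberman} and the Schauder estimates \cite[Chapter IV]{Lieberman}.

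\begin{lemma}[Interior regularity]\label{regularity}
Let $Q\subseteq\R^n\times\R$ be open, let $Q'\subseteq Q$ and $\mathcal{K}\subseteq(0,\infty)\times\{|p|<1\}$ be compact, and let $k\in\mathbb{N}$. Then the solutions of \eqref{w_eq} on $Q$ for which $(w,Dw)$ takes values in $\mathcal{K}$ are uniformly bounded in $C^k(Q')$.
\end{lemma}

\section{Gradient estimate}

We first show that height bounds imply a gradient bound.

\begin{theorem}[Gradient estimate]\label{grad_est}
Let $w\leq 1$ be a solution of \eqref{w_eq} on $B_5\times[0,\infty)$, and suppose that for some $C>1$
\begin{equation}\label{height}
C^{-1}e^{-ns}\leq w\leq Ce^{-ns}\qquad\textrm{on }B_5\times[0,\infty).
\end{equation}
Then, setting $\theta=\max_{B_5}|Dw(\cdot,0)|<1$, we have
\begin{equation}\label{grad_bd}
|Dw|\leq\frac{C}{\sqrt{1-\theta^2}}\,w\qquad\textrm{on }B_1\times[0,\infty).
\end{equation}
\end{theorem}

\begin{proof}
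Fix $x_0\in B_3$ and write $x=x_0+r\omega$, with $r\geq 0$ and $\omega\in\mathbb{S}^{n-1}$. On the region $\{r>\tau\}$, introduce coordinates $\sigma\in\R$ and $\beta>0$ by
\[
r=e^{\sigma}\cosh\beta,\qquad \tau=e^{\sigma}\sinh\beta.
\]
By \eqref{conf_metric},
\[
g=\frac{d\sigma^2+\cosh^2\!\beta\;g_{\mathbb{S}^{n-1}}-d\beta^2}{\sinh^2\beta},
\]
so every reflection $\sigma\mapsto \mathrm{const}-\sigma$ is an isometry.

The flow is graphical in these coordinates as well. Indeed, for fixed $\omega$ and $s$, the function $q(r)=r^2-w(x_0+r\omega,s)^2$ satisfies $q(0)<0$ and $q(2)\geq 3$, and $q'=2(r-w\,\p_rw)>0$ wherever $q\geq 0$. So for each $\sigma\leq 0$ the equation $q(r)=e^{2\sigma}$ has a unique solution $r=r(\sigma,\omega,s)\in(0,2)$, which is smooth and has $\p_\sigma r>0$. The corresponding part of $M_s$ is thus a graph $\beta=f(\sigma,\omega,s)$ over $(-\infty,0]\times\mathbb{S}^{n-1}$, where
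\begin{equation}\label{f_def}
\sinh f=e^{-\sigma}w,\qquad \tanh f=\frac{w}{r}.
\end{equation}

Define $L>0$ by $e^L=C/\sqrt{1-\theta^2}$, and reflect across $\{\sigma=-L\}$:
\[
\tilde{f}(\sigma,\omega,s)=f(-2L-\sigma,\omega,s).
\]
As the reflection is an isometry, $f$ and $\tilde{f}$ solve the same equation \eqref{general_eq} on $\Omega=[-L,0]\times\mathbb{S}^{n-1}$. Let us check that $f\leq\tilde{f}$ on the parabolic boundary.
\begin{itemize}
\item At $\sigma=-L$ we have $f=\tilde{f}$.
\item At $\sigma=0$, \eqref{height} and \eqref{f_def} give
\[
\sinh f\leq Ce^{-ns}\leq e^{2L}C^{-1}e^{-ns}\leq\sinh\tilde{f}.
\]
\item At $s=0$, let $(r,w)$ and $(\tilde{r},\tilde{w})$ be the points of $M_0$ in direction $\omega$ with parameters $\sigma$ and $-2L-\sigma$, so that $\tilde{r}\leq r$. By \eqref{height} and \eqref{f_def} we have $\sinh\tilde{f}\geq e^LC^{-1}=(1-\theta^2)^{-1/2}$, and hence $\tilde{w}/\tilde{r}=\tanh\tilde{f}\geq\theta$. Therefore
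\[
w\leq\tilde{w}+\theta(r-\tilde{r})\leq\tilde{w}+\frac{\tilde{w}}{\tilde{r}}(r-\tilde{r})=\frac{\tilde{w}}{\tilde{r}}\,r,
\]
which says that $\tanh f\leq\tanh\tilde{f}$.
\end{itemize}
By Lemma \ref{comparison} (comparison), $f\leq\tilde{f}$ on $\Omega$ for all $s\geq 0$. Since equality holds at $\sigma=-L$, we get $\p_\sigma f\leq 0$ there. By \eqref{f_def} and $\p_\sigma r>0$, this means that $\p_r(w/r)\leq 0$, that is,
\begin{equation}\label{mirror}
r\,\omega\cdot Dw\leq w\qquad\textrm{whenever}\qquad r^2=w^2+e^{-2L}.
\end{equation}

Finally, given $x\in B_1$, $s\geq 0$ and $\omega\in\mathbb{S}^{n-1}$, set $r=\sqrt{w(x,s)^2+e^{-2L}}<2$ and $x_0=x-r\omega\in B_3$. Applying \eqref{mirror} with this center gives $\omega\cdot Dw\leq w/r\leq e^Lw$ at $(x,s)$. As $\omega$ was arbitrary, \eqref{grad_bd} follows.
\end{proof}

\section{Barriers}

It remains to verify the hypothesis \eqref{height}.

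\begin{proposition}[Height estimate]\label{barrier_prop}
Let $w\leq 1$ be a solution of \eqref{w_eq} on $B_9\times[0,\infty)$. Then \eqref{height} holds with $C=3/\min_{B_9}w(\cdot,0)\geq 3$.
\end{proposition}

\begin{proof}
The functions
\[
\varepsilon_+(s)=\left(\tfrac13e^{ns}+\tfrac12\right)^{-1},\qquad \varepsilon_-(s)=\left(Ce^{ns}-\tfrac12\right)^{-1}
\]
solve $\varepsilon_\pm'+n\varepsilon_\pm=\pm\frac{n}{2}\varepsilon_\pm^2$. Fix $x_0\in B_5$, and on the ball $|x-x_0|\leq 4$ consider the paraboloids
\[
b_\pm=\varepsilon_\pm\pm\phi,\qquad \phi=\frac{|x-x_0|^2}{16}\in[0,1].
\]
Since $|Db_\pm|\leq\frac12$, we have $\tr a(Db_\pm)\leq n+\frac13<2n$. Moreover, $b_\pm^2\leq2\varepsilon_\pm^2+2\phi$. Thus
\begin{equation}\label{strict}
\pm P[b_\pm]=\frac{n}{2}\varepsilon_\pm^2+n\phi-\frac{\tr a(Db_\pm)}{8}\,b_\pm^2>0.
\end{equation}

We claim that $b_-<w<b_+$. This holds at $s=0$, as $\varepsilon_+(0)>1$ and $\varepsilon_-(0)<3/C$. It also holds when $|x-x_0|=4$, where $b_-<0$ and $b_+>1$. If the claim failed, there would be a first time $s>0$, an interior point and a choice of sign for which $\psi=\pm(b_\pm-w)$ vanishes. At that point $D\psi=0$, $D^2\psi\geq 0$ and $\p_s\psi\leq 0$, so
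\[
\pm P[b_\pm]=\pm\left(P[b_\pm]-P[w]\right)=\p_s\psi-w^2a^{ij}(Dw)\psi_{ij}\leq 0,
\]
contradicting \eqref{strict}. Evaluating the claim at $x_0$, we obtain
\[
C^{-1}e^{-ns}\leq\varepsilon_-(s)<w(x_0,s)<\varepsilon_+(s)\leq 3e^{-ns}\leq Ce^{-ns}.\qedhere
\]
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main_thm}]
Let $w=e^{-u}$. By Proposition \ref{barrier_prop} (height estimate) and Theorem \ref{grad_est} (gradient estimate), the bounds \eqref{height} and \eqref{grad_bd} hold. This proves \eqref{two_bounds}, and in particular $u(0,\lambda)\rightarrow\infty$.

Set $\mu=w(0,\lambda)$, which tends to $0$ as $\lambda\rightarrow\infty$. The functions
\[
w^\lambda(x,s):=e^{-u^\lambda(x,s)}=\mu^{-1}w(\mu x,s+\lambda)
\]
solve \eqref{w_eq} on the sets $B_{1/\mu}\times[-\lambda,\infty)$, which exhaust $\R^n\times\R$. On these sets, \eqref{height} and \eqref{grad_bd} give
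\begin{equation}\label{rescaled}
C^{-2}e^{-ns}\leq w^\lambda\leq C^2e^{-ns},\qquad |Dw^\lambda|\leq\frac{C^2}{\sqrt{1-\theta^2}}\,e^{-n(s+\lambda)}.
\end{equation}
By Lemma \ref{regularity} (interior regularity) and Arzel\`a--Ascoli, every sequence $\lambda_j\rightarrow\infty$ has a subsequence along which $w^{\lambda_j}$ converges in $C^\infty_{\mathrm{loc}}(\R^n\times\R)$ to a solution $w^\infty$ of \eqref{w_eq}. By \eqref{rescaled} we have $Dw^\infty=0$, so the equation reduces to $\p_sw^\infty=-nw^\infty$. Since $w^\infty(0,0)=1$, we conclude that $w^\infty=e^{-ns}$. The limit does not depend on the sequence, and hence $u^\lambda=-\log w^\lambda\rightarrow ns$ in $C^\infty_{\mathrm{loc}}(\R^n\times\R)$.
\end{proof}

\begin{remark}[The size of the ball]
Theorem \ref{main_thm} in fact holds for every $R>1$, and fails for every $R<1$. To see this, observe that $a^{ij}(Dw)(\delta_{ij}-w_iw_j)=n$, so that in terms of $Z=w^2$ equation \eqref{w_eq} reads
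\[
\p_sZ=Z\,a^{ij}(Dw)\left(Z_{ij}-2\delta_{ij}\right).
\]
If $R<1$, then $Z=|x|^2+1-R^2$ is a static solution with $w\leq 1$ on $B_R$.

If $R>1$, choose $\rho\in(1,R)$ and set $\kappa=n(1-\rho^{-2})$. For $x_0\in B_{R-\rho}$, the function $2e^{-\kappa s}+\rho^{-2}|x-x_0|^2$ exceeds $Z$ on the parabolic boundary of $\{|x-x_0|\leq\rho\}\times[0,\infty)$. At a first point of contact we would have $-\kappa Z\leq\p_sZ\leq-2\kappa Z$, which is impossible. Hence $w^2\leq 2e^{-\kappa s}$ on $B_{R-\rho}$. For $\mu=(R-\rho)/10$ and $s_0$ large, the solution $\mu^{-1}w(\mu x,s+s_0)$ is therefore at most $1$ on $B_{10}\times[0,\infty)$, and Theorem \ref{main_thm} applies to it. Its recenterings are those of $w$, up to shifting $\lambda$ by $s_0$.
\end{remark}

\begin{thebibliography}{CHSV23}

\bibitem[Ale62]{Alex}
A.~D. Alexandrov.
\newblock A characteristic property of spheres.
\newblock {\em Ann. Mat. Pura Appl. (4)}, 58:303--315, 1962.

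\bibitem[Bar84]{Bartnik}
R.~Bartnik.
\newblock Existence of maximal surfaces in asymptotically flat spacetimes.
\newblock {\em Comm. Math. Phys.}, 94(2):155--175, 1984.

\bibitem[BEM26]{BEM}
T.~Bourni, J.~M. Espinar, and A.~Mishra.
\newblock Aleksandrov reflection for geometric flows in hyperbolic spaces.
\newblock arXiv:2602.12186, 2026.

\bibitem[CG01]{CG}
B.~Chow and R.~Gulliver.
\newblock Aleksandrov reflection and geometric evolution of hypersurfaces.
\newblock {\em Comm. Anal. Geom.}, 9(2):261--280, 2001.

\bibitem[CHSV23]{CHSV}
P.~Creminelli, O.~Hershkovits, L.~Senatore, and A.~Vasy.
\newblock A de {S}itter no-hair theorem for 3+1d cosmologies with isometry group forming 2-dimensional orbits.
\newblock {\em Adv. Math.}, 434:109296, 2023.

\bibitem[CSV20]{CSV}
P.~Creminelli, L.~Senatore, and A.~Vasy.
\newblock Asymptotic behavior of cosmologies with $\Lambda>0$ in $2+1$ dimensions.
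\newblock {\em Comm. Math. Phys.}, 376(2):1155--1170, 2020.

\bibitem[Eck97]{Ecker}
K.~Ecker.
\newblock Interior estimates and longtime solutions for mean curvature flow of noncompact spacelike hypersurfaces in {M}inkowski space.
\newblock {\em J. Differential Geom.}, 46(3):481--498, 1997.

\bibitem[EH91a]{EH_interior}
K.~Ecker and G.~Huisken.
\newblock Interior estimates for hypersurfaces moving by mean curvature.
\newblock {\em Invent. Math.}, 105(3):547--569, 1991.

\bibitem[EH91b]{EH_lor}
K.~Ecker and G.~Huisken.
\newblock Parabolic methods for the construction of spacelike slices of prescribed mean curvature in cosmological spacetimes.
\newblock {\em Comm. Math. Phys.}, 135(3):595--613, 1991.

\bibitem[HS23]{HS}
O.~Hershkovits and L.~Senatore.
\newblock Mean curvature flow in de {S}itter space.
\newblock arXiv:2307.11504, 2023.

\bibitem[KS16]{KS}
M.~Kleban and L.~Senatore.
\newblock Inhomogeneous anisotropic cosmology.
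\newblock {\em J. Cosmol. Astropart. Phys.}, 2016(10):022, 2016.

\bibitem[Li09]{Li}
Y.Y. Li.
\newblock Local gradient estimates of solutions to some conformally invariant fully nonlinear equations.
\newblock {\em Comm. Pure Appl. Math.}, 62(10):1293--1326, 2009. arXiv:math/0605559.

\bibitem[Lie96]{Lieberman}
G.~M. Lieberman.
\newblock {\em Second order parabolic differential equations}.
\newblock World Scientific, River Edge, NJ, 1996.

\bibitem[LL05]{LL}
A.~Li and Y.Y. Li.
\newblock On some conformally invariant fully nonlinear equations, {II}. {L}iouville, {H}arnack and {Y}amabe.
\newblock {\em Acta Math.}, 195:117--154, 2005.

\bibitem[Ye94]{Ye}
R.~Ye.
\newblock Global existence and convergence of {Y}amabe flow.
\newblock {\em J. Differential Geom.}, 39(1):35--50, 1994.

\end{thebibliography}

\end{document}
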